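\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}[Theorem]{Assumption}

\newcommand{\Zf}{{\mathbb Z}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\title{Boolean degree $1$ functions in finite vector spaces of dimension at least six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a Cameron--Liebler line class of $\PG(5,q)$ is trivial if and only if every hyperplane contains $0$ or $1$ of its lines modulo $q^2+q+1$. This condition always holds when $q^2+q+1$ is a prime power. For such $q$ we classify the Boolean degree $1$ functions on the $k$-spaces of an $n$-dimensional vector space for all $n\geq 2k\geq 4$ other than $(n,k)=(4,2),(5,2),(6,3)$. For lines, this lowers a tower-type bound on $n$ to $n\geq 6$. The main step associates with a given class a sparse class in the dual space.
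\end{abstract}

\section{Introduction}

Let $V$ be an $n$-dimensional vector space over the field with $q$ elements. Its $k$-subspaces form the {\it Grassmann scheme} $J_q(n,k)$. Give each $1$-space $P$ a real weight $\wt(P)$, and put $\wt(U)=\sum_{P\subseteq U}\wt(P)$ for every subspace $U$. The restriction $f$ of $\wt$ to $J_q(n,k)$ is a {\it degree $1$ function}. If $f$ only takes the values $0$ and $1$, then it is {\it Boolean}, and we do not distinguish it from its support $Y$. Finite geometers call $Y$ a {\it Cameron--Liebler class}. The {\it trivial} examples are these:
\begin{enumerate}[(I)]
 \item the empty family;
 \item a {\it point-pencil}, that is, the $k$-spaces containing a $1$-space $P_0$;
 \item the $k$-spaces contained in a hyperplane $H_0$;
 \item the union of (II) and (III), where $P_0\nsubseteq H_0$;
 \item the complements of these families.
\end{enumerate}
As in \cite{Ihringer2024}, $B(n,k,q)$ is the statement that $J_q(n,k)$ has no other examples.

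Cameron and Liebler \cite{CL1982} expected $B(4,2,q)$ to hold. It fails for odd $q$ \cite{BD1999} and for $2<q\equiv 2\pmod 3$ \cite{FMRXZ2021}. On the other hand, no non-trivial example is known with $n\geq 5$ and $2\leq k\leq n-2$, and there is none if $q\leq 5$, see \cite{Drudge1998,FI2019,GMat2018,GMog2014,Matkin2018}. Ihringer \cite{Ihringer2024} proved $B(n,k,q)$ for all $n\geq n_0(k,q)$ and asked for the least such $n_0(k,q)$. His proof uses Ramsey theory, and the resulting bound grows like a tower in $q$, see Filmus's exposition \cite{Filmus2026}. Recent work on approximate \cite{FLM2026} and higher degree \cite{FI2026} versions of the problem also assumes that the dimension is large in terms of $q$. Yet it is possible that $n\geq 5$ always suffices.

We come within one dimension of this for a family of fields.

\begin{Theorem}\label{thm:main}
Let $q$ and $q^2+q+1$ be prime powers. If $\min(k,n-k)\geq 2$ and $\max(k,n-k)\geq 4$, then every Boolean degree $1$ function on $J_q(n,k)$ is trivial.
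\end{Theorem}

The hypothesis holds, for instance, for
\[
 q=2,3,5,8,17,27,41,59,71,89,101.
\]
It forces $q\not\equiv 1\pmod 3$, as otherwise $q^2+q+1\equiv 3\pmod 9$. Hence $B(4,2,q)$ is false for all admissible $q>2$. With the usual convention $n\geq 2k$, the least threshold for these $q$ therefore satisfies
\[
 n_0(2,q)\in\{5,6\},\qquad n_0(3,q)\in\{6,7\},\qquad n_0(k,q)=2k\quad\text{for } k\geq 4.
\]

This falls short of a full answer to Ihringer's question. We do not decide $B(5,2,q)$ or $B(6,3,q)$. Moreover, while the Bateman--Horn conjecture \cite{BH1962} predicts infinitely many admissible $q$, this is not known.

Theorem \ref{thm:main} rests on two results which hold over every finite field. The first is a congruence.

\begin{Theorem}\label{thm:mod}
Let $n\geq 5$ be odd. Every Boolean degree $1$ function $Y$ on $J_q(n,2)$ satisfies
\[
 |Y|^2\equiv |Y| \pmod{q^{n-3}+\dots+q+1}.
\]
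\end{Theorem}

In particular, for $n=6$ the number of members of $Y$ in any hyperplane is idempotent modulo $q^2+q+1$. The second result says that a non-trivial $Y$ has to produce a non-trivial idempotent.

\begin{Theorem}\label{thm:crit}
A Boolean degree $1$ function $Y$ on $J_q(6,2)$ is trivial if and only if, for every hyperplane $H$, the number of members of $Y$ in $H$ is $0$ or $1$ modulo $q^2+q+1$.
\end{Theorem}

Theorem \ref{thm:mod} is modeled on the modular equality of Gavrilyuk and Metsch \cite{GMet2014} for $n=4$, which De Beule and Mannaert \cite{DBM2021} extended to even $n$. Those results have a modulus of order $q$. Ours is as large as $q^2+q+1$ for $n=5$, and we apply it to all hyperplanes of a $6$-space at once. From the residues we construct a Boolean degree $1$ function on the dual space. Whatever the density of $Y$, the new function or its complement has density at most $1/q$. By a theorem of Metsch \cite{Metsch2010} it is then trivial, and we recover $Y$ from it.

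\section{Preliminaries}

Subspaces of dimension $1$, $2$, $3$, $4$ are called {\it points}, {\it lines}, {\it planes}, {\it solids}. Write $[a]=(q^a-1)/(q-1)$, and let $\ind{A}$ be $1$ if the statement $A$ is true and $0$ otherwise.

In this section $n\geq 4$, and $f$ is a Boolean degree $1$ function on $J_q(n,2)$ with support $Y$. The {\it density} of $Y$ is the average of $f$. For a subspace $U$, let $Y_U$ be the set of lines of $Y$ in $U$. This is a Boolean degree $1$ function on the lines of $U$, with the same weights.

\begin{Lemma}\label{lem:count}
Let $U$ be a subspace of dimension $d\geq 3$, and let $P$ be a point of $U$.
\begin{enumerate}[(i)]
 \item We have $|Y_U|=[d-1]\,\wt(U)$.
 \item The point $P$ lies on $\wt(U)+q[d-2]\,\wt(P)$ lines of $Y_U$.
 \item We have
 \[
  \wt(U)^2-\wt(U)=q[d-2]\sum_{Q\subseteq U}\left(\wt(Q)-\wt(Q)^2\right),
 \]
 where $Q$ runs over the points of $U$.
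\end{enumerate}
\end{Lemma}
\begin{proof}
In $U$, each point lies on $[d-1]=1+q[d-2]$ lines, and two distinct points lie on one line. Summing $f$ over the lines of $U$ gives (i). Summing it over those through $P$ gives (ii). Summing $f^2=f$ over the lines of $U$ gives
\[
 \wt(U)^2+q[d-2]\sum_{Q\subseteq U}\wt(Q)^2=(1+q[d-2])\,\wt(U),
\]
which is (iii).
\end{proof}

The sums behind (i) and (ii) make sense for any degree $1$ function on lines. They show that such a function determines its weights.

\begin{Lemma}\label{lem:int}
For every point $P$, the number $q(q+1)\wt(P)$ is an integer. For every solid $W$, we have $\wt(W)\in\{0,1,\dots,q^2+1\}$. If $\wt(W)=0$, then no line of $W$ is in $Y$. If $\wt(W)=q^2+1$, then all lines of $W$ are in $Y$.
\end{Lemma}
\begin{proof}
Take a plane $\pi$ through $P$. By Lemma \ref{lem:count}, both $(q+1)\wt(\pi)$ and $\wt(\pi)+q\,\wt(P)$ are integers. This gives the first claim. The points of $W$ can be partitioned into $q^2+1$ lines, and $\wt(W)$ is the number of these lines in $Y$. The last two claims follow from Lemma \ref{lem:count}(i), as $W$ has $(q^2+1)[3]$ lines.
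\end{proof}

All variances below refer to the uniform distribution.

\begin{Lemma}\label{lem:var}
Let $g$ be a real function on the points of an $n$-space. The sum of $g$ over the points of a random $d$-space has variance
\[
 \frac{[d]\,([n]-[d])}{[n]-1}\,\Var(g).
\]
\end{Lemma}
\begin{proof}
We may subtract a constant so that $g$ has sum $0$. Then
\[
 \sum_{P\neq Q}g(P)g(Q)=-\sum_P g(P)^2=-[n]\Var(g).
\]
The $d$-space contains a given point with probability $\frac{[d]}{[n]}$, and two given points with probability $\frac{[d]([d]-1)}{[n]([n]-1)}$. Now expand the square of the sum.
\end{proof}

We use two results from the literature. The first is from \cite{Metsch2010}. Stronger bounds are available, see \cite{Quad2026}, but this one suffices.

\begin{Proposition}[Metsch (2010)]\label{prop:metsch}
A Boolean degree $1$ function on $J_q(4,2)$ of size $x(q^2+q+1)$ with $x\leq q$ is one of Examples (I) to (IV).
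\end{Proposition}

The second is \cite[Theorem 4.15]{FI2019}. Another proof is given in \cite{Filmus2026}.

\begin{Proposition}[Filmus, Ihringer (2019)]\label{prop:ind}
Let $2\leq k\leq n-2$. If $B(n,k,q)$ holds, then so do $B(n+1,k,q)$ and $B(n+1,k+1,q)$.
\end{Proposition}

Passing to the dual space preserves both degree $1$ and triviality. Thus $B(n,k,q)$ and $B(n,n-k,q)$ are equivalent, cf.~\cite{Filmus2026}.

\section{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:int}, all weights of a Boolean degree $1$ function on lines belong to the ring $\Zf[1/(q^2+q)]$. Hence we can reduce them modulo any integer which is coprime to $q^2+q$.

\begin{proof}[Proof of Theorem \ref{thm:mod}]
As $n-2$ is odd, $[n-2]$ is $1$ modulo $q$ and $1$ modulo $q+1$. Lemma \ref{lem:count}(iii) with $U=V$ gives $\wt(V)^2\equiv\wt(V)\pmod{[n-2]}$. By Lemma \ref{lem:count}(i),
\[
 |Y|=(1+q[n-2])\,\wt(V)\equiv\wt(V)\pmod{[n-2]}.\qedhere
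\]
\end{proof}

Next we classify sparse functions. Restricting to subspaces in order to transfer a gap result is the approach of De Beule, Mannaert, and Storme \cite{DBMS2022}. The claim on point-pencils in the proof is due to Drudge \cite{Drudge1998}.

\begin{Proposition}\label{prop:sparse}
A Boolean degree $1$ function $Y$ on $J_q(6,2)$ of density at most $1/q$ is one of Examples (I) to (IV).
\end{Proposition}
\begin{proof}
We begin with the following observation.

\medskip
\noindent{\bf Claim:} If $Y_W$ is Example (II) or (IV) for some solid $W$, then $Y$ contains a point-pencil of $V$.
\medskip

Example (III) has weight $\frac1{q+1}$ on its hyperplane and weight $-\frac1{q^2+q}$ elsewhere. So the vertex $P$ of the point-pencil in $Y_W$ has weight at least $1-\frac1{q^2+q}$. Let $\pi$ be any plane of $V$ through $P$, and let $j$ be the number of lines of $Y_\pi$ through $P$. By Lemma \ref{lem:count},
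\[
 j=\frac{|Y_\pi|}{q+1}+q\,\wt(P)\geq\frac{j}{q+1}+q-\frac1{q+1}.
\]
Thus $j\geq q+1-\frac1q$, that is, $j=q+1$. This proves the claim.

\medskip

Suppose now that $Y$ is not empty and contains no point-pencil. The density of $Y$ is $\wt(V)[2]/[6]$, so
\[
 \wt(V)\leq\frac{q^4+q^2+1}{q}<q^3+q+1.
\]
Let $L\in Y$. A random solid through $L$ contains a given point outside $L$ with probability $\frac{[4]-[2]}{[6]-[2]}=\frac1{q^2+1}$. Its expected weight is therefore
\[
 1+\frac{\wt(V)-1}{q^2+1}<q+1.
\]
By Lemma \ref{lem:int}, some solid $W$ through $L$ has weight at most $q$. By Proposition \ref{prop:metsch} and the claim, $Y_W$ consists of the lines of a plane. In particular, all points of $L$ have weight $\frac1{q+1}$, and some point of $W$ has weight $-\frac1{q^2+q}$.

Let $M$ be the set of points of weight $\frac1{q+1}$. As $L$ was arbitrary, the points outside $M$ lie on no line of $Y$. By Lemma \ref{lem:count}(ii) with $U=V$, they all have the same weight, which must be $-\frac1{q^2+q}$. A line with $i$ points in $M$ then has weight $\frac{i-1}{q}$, so $i\in\{1,q+1\}$. Hence $M$ is a proper subspace which meets every line. So $M$ is a hyperplane and $Y$ is Example (III).

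Finally, suppose that $Y$ contains the point-pencil with vertex $P_0$. Removing it leaves a Boolean degree $1$ function $Y'$ of smaller density. As $Y'$ has no line through $P_0$, it contains no point-pencil. So $Y'$ is empty or consists of the lines of a hyperplane not containing $P_0$. Hence $Y$ is Example (II) or (IV).
\end{proof}

From now on write $R=q^2+q+1$. We will use that
\[
 [4]\equiv -q(q+1)\equiv 1\pmod R\qquad\text{and}\qquad R\equiv q^2\equiv 1\pmod{q+1}.
\]

\begin{Assumption}\label{ass}
The space $V$ has dimension $6$, and $f$ is a Boolean degree $1$ function on its lines with support $Y$. For each hyperplane $H$ there is an $s(H)\in\{0,1\}$ with $|Y_H|\equiv s(H)\pmod R$.
\end{Assumption}

For a subspace $U$, let $S(U)$ be the sum of $s(H)$ over the hyperplanes $H\supseteq U$. For a solid $W$, put
\[
 F(W)=\wt(W)+(q+1)S(W).
\]
Let $c$ be the minimum of $F$, and define
\[
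 f^*(W)=\frac{F(W)-c}{R}.
\]
The hyperplanes and solids of $V$ are the points and lines of the dual space $V^*$. So $f^*$ is a function on the lines of $V^*$.

\begin{Lemma}\label{lem:dual}
Under Assumption \ref{ass}, $f^*$ is a Boolean degree $1$ function on the lines of $V^*$. Its weights $\wt^*$ satisfy
\begin{equation}\label{eq:dualwt}
 R\,\wt^*(H)=\frac{\wt(H)}{q}+(q+1)s(H)+c_1
\end{equation}
for some constant $c_1$.
\end{Lemma}
\begin{proof}
The $q+1$ hyperplanes through a solid $W$ partition the points outside $W$. Hence
\begin{equation}\label{eq:pencil}
 \sum_{H\supseteq W}\wt(H)=\wt(V)+q\,\wt(W).
\end{equation}
It follows that $f^*(W)=\sum_{H\supseteq W}\wt^*(H)$ if we define $\wt^*$ by \eqref{eq:dualwt} with $c_1=-\frac{\wt(V)+qc}{q(q+1)}$. So $f^*$ has degree $1$.

By Lemma \ref{lem:count}(i), $\wt(H)\equiv|Y_H|\equiv s(H)\pmod R$. Thus \eqref{eq:pencil} gives
\[
 q\,\wt(W)-S(W)\equiv-\wt(V)\pmod R.
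\]
Multiplying by $-(q+1)$, we find $F(W)\equiv(q+1)\wt(V)\pmod R$. Hence the integers $F(W)$ all lie in one residue class modulo $R$.

By Lemma \ref{lem:int} and $0\leq S(W)\leq q+1$,
\[
 0\leq F(W)\leq q^2+1+(q+1)^2=2R.
\]
If $F(W)=0$, then no line of $W$ is in $Y$. If $F(W')=2R$, then all lines of $W'$ are in $Y$. Any two solids of a $6$-space share a line, so these values cannot both occur. Therefore $F$ only takes values in $\{c,c+R\}$, and $f^*$ is Boolean.
\end{proof}

\begin{Lemma}\label{lem:dualtrivial}
Under Assumption \ref{ass}, $f^*$ is trivial.
\end{Lemma}
\begin{proof}
By Proposition \ref{prop:sparse}, applied in $V^*$, it suffices to show that $f^*$ or $1-f^*$ has density at most $1/q$. For $q=2$ there is nothing to show. Let $q\geq 3$, and let $W$ be a random solid.

Apply Lemma \ref{lem:var} to $\wt$ with $d=4$ and $d=2$. We obtain
\[
 \Var(\wt(W))=\frac{[4]\cdot q^4[2]}{[2]\cdot q^2[4]}\,\Var(f)\leq\frac{q^2}{4}.
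\]
Now apply it to the $\{0,1\}$-valued function $s$ on the points of $V^*$, with $d=2$. We obtain $\Var(S(W))\leq\frac{q+1}4$. By the triangle inequality for standard deviations,
\[
 \Var(f^*)\leq\frac{\left(q+(q+1)^{3/2}\right)^2}{4R^2}.
\]
Since $\frac{q^2}{(q+1)^3}\leq\frac4{27}<(\sqrt2-1)^2$, the numerator is less than $2(q+1)^3$. Together with $R>q(q+1)$ and $q\geq 3$, this yields
\[
 \Var(f^*)<\frac{q+1}{2q^2}\leq\frac1q\left(1-\frac1q\right).
\]
A Boolean function of density $\mu$ has variance $\mu(1-\mu)$. So the density $\mu$ of $f^*$ satisfies $\min(\mu,1-\mu)<1/q$.
\end{proof}

It remains to read off $f$ from $f^*$.

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Suppose that Assumption \ref{ass} holds. By Lemma \ref{lem:dualtrivial}, there are a point $P_0$ and a hyperplane $H_0$ of $V$ such that
\[
 f^*(W)-\alpha\ind{P_0\subseteq W}-\beta\ind{W\subseteq H_0}
\]
is constant. Here $(\alpha,\beta)$ or $(-\alpha,-\beta)$ lies in $\{0,1\}^2$, and $P_0\nsubseteq H_0$ if $\alpha\beta\neq 0$.

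The number of hyperplanes through $W$ and $P_0$ is $1+q\ind{P_0\subseteq W}$. As weights are unique, $\wt^*(H)$ differs from $\frac\alpha q\ind{P_0\subseteq H}+\beta\ind{H=H_0}$ by a constant. By \eqref{eq:dualwt}, there is a constant $c_2$ such that every hyperplane $H$ satisfies
\begin{equation}\label{eq:compare}
 \frac{\wt(H)}q+(q+1)s(H)=R\left(\frac\alpha q\ind{P_0\subseteq H}+\beta\ind{H=H_0}\right)+c_2.
\end{equation}

A line $L$ lies in $[4]$ hyperplanes, and $[3]$ of these contain a given point outside $L$. Hence
\[
 \sum_{H\supseteq L}\wt(H)=[3]\,\wt(V)+q^3f(L),\qquad
 \sum_{H\supseteq L}\ind{P_0\subseteq H}=[3]+q^3\ind{P_0\subseteq L}.
\]
Summing \eqref{eq:compare} over all $H\supseteq L$ thus gives
\begin{equation}\label{eq:lines}
 q^2f(L)+(q+1)S(L)=R\left(\alpha q^2\ind{P_0\subseteq L}+\beta\ind{L\subseteq H_0}\right)+c_3,
\end{equation}
where $c_3$ does not depend on $L$. All other terms are integers, so $c_3$ is an integer.

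Put $g(L)=\alpha\ind{P_0\subseteq L}+\beta\ind{L\subseteq H_0}$. By \eqref{eq:lines}, $f-g$ is constant modulo $q+1$. One of $g$ and $-g$ is among Examples (I) to (IV), so the values of $f-g$ lie in a set of three consecutive integers. As $q+1\geq 3$, the function $f-g$ is constant. Hence $f$ is trivial.

Conversely, we check the trivial examples. A point of a $5$-space lies on $[4]\equiv 1$ lines of it, a solid has $(q^2+1)R\equiv 0$ lines, and a $5$-space has $(q^2+1)[5]\equiv 1$ lines, all modulo $R$. So in Examples (I) to (IV), $|Y_H|$ is congruent to
\[
 0,\qquad \ind{P_0\subseteq H},\qquad \ind{H=H_0},\qquad \ind{P_0\subseteq H}+\ind{H=H_0},
\]
respectively. The last expression is $0$ or $1$ because $P_0\nsubseteq H_0$. Taking the complement replaces a residue $a$ by $1-a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y$ be a Boolean degree $1$ function on $J_q(6,2)$, and let $H$ be a hyperplane. By Theorem \ref{thm:mod} with $n=5$, the number $R$ divides $|Y_H|(|Y_H|-1)$. The two factors are coprime and $R$ is a prime power, so $R$ divides one of them. By Theorem \ref{thm:crit}, $Y$ is trivial.

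This proves $B(6,2,q)$. Proposition \ref{prop:ind} gives $B(n,k,q)$ whenever $k\geq 2$ and $n-k\geq 4$. The remaining cases follow by duality.
\end{proof}

\section{Small Dimension}

In dimension $5$ our method does not give a classification, but it excludes almost all sizes, for every large $q$. Let $\omega(R)$ be the number of distinct prime divisors of $R=q^2+q+1$.

\begin{Corollary}\label{cor:five}
A Boolean degree $1$ function on $J_q(5,2)$ has size $(q^2+1)X$ for an integer $X$ with $0\leq X\leq[5]$. At most $2^{\omega(R)}(q^2+1)$ values of $X$ occur.
\end{Corollary}
\begin{proof}
By Lemma \ref{lem:count}(i), $|Y|=(q^2+1)X$ with $X=(q+1)\wt(V)$. By Lemma \ref{lem:int}, $qX$ is an integer too, so $X$ is an integer. As $V$ has $(q^2+1)[5]$ lines, $X\leq[5]$.

There are $2^{\omega(R)}$ idempotents modulo $R$, and $q^2+1$ is coprime to $R$. So Theorem \ref{thm:mod} confines $X$ to $2^{\omega(R)}$ residue classes modulo $R$. Since $[5]=q^2R+q+1$, each class has at most $q^2+1$ elements between $0$ and $[5]$.
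\end{proof}

By the divisor bound, this leaves a fraction of at most $q^{-2+o(1)}$ of the values of $X$.

\section{Future Work}

We end with the two places where the argument stops.
\begin{itemize}
 \item Prove $B(6,2,q)$ for all $q$. By Theorems \ref{thm:mod} and \ref{thm:crit}, a counterexample has a hyperplane $H$ with $1<\gcd(|Y_H|,R)<R$. The first case to consider is $R=3\ell$ with $\ell$ prime. Working modulo $\ell$ still gives an integer-valued degree $1$ function of variance $O(1/q)$ on the dual space, but our proof no longer shows that it is Boolean.
 \item Decide $B(5,2,q)$. Here the hyperplanes are solids, and the Gavrilyuk--Metsch equality \cite{GMet2014} is a quadratic congruence modulo $q+1$ for their weights. Its roots need not be consecutive, even if $q+1$ is a prime power, so the proof of Lemma \ref{lem:dual} does not carry over.
\end{itemize}

\begin{thebibliography}{99}

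\bibitem{BH1962} P.~T. Bateman and R.~A. Horn, A heuristic asymptotic formula concerning the distribution of prime numbers, {\it Math. Comp.} 16 (1962), 363--367.

\bibitem{BD1999} A.~A. Bruen and K. Drudge, The construction of Cameron--Liebler line classes in $\PG(3,q)$, {\it Finite Fields Appl.} 5 (1999), 35--45.

\bibitem{CL1982} P.~J. Cameron and R.~A. Liebler, Tactical decompositions and orbits of projective groups, {\it Linear Algebra Appl.} 46 (1982), 91--102.

\bibitem{DBM2021} J. De Beule and J. Mannaert, A modular equality for Cameron--Liebler line classes in projective and affine spaces of odd dimension, arXiv:2110.09330.

\bibitem{DBMS2022} J. De Beule, J. Mannaert, and L. Storme, Cameron--Liebler $k$-sets in subspaces and non-existence conditions, arXiv:2106.05684.

\bibitem{Drudge1998} K. Drudge, {\it Extremal sets in projective and polar spaces}, PhD thesis, University of Western Ontario, 1998.

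\bibitem{FMRXZ2021} T. Feng, K. Momihara, M. Rodgers, Q. Xiang, and H. Zou, Cameron--Liebler line classes with parameter $x=\frac{(q+1)^2}{3}$, {\it Adv. Math.} 385 (2021), arXiv:2006.14206.

\bibitem{Filmus2026} Y. Filmus, Boolean degree one functions on the Grassmann scheme, arXiv:2606.23465.

\bibitem{FI2019} Y. Filmus and F. Ihringer, Boolean degree 1 functions on some classical association schemes, {\it J. Combin. Theory Ser. A} 162 (2019), 241--270.

\bibitem{FI2026} Y. Filmus and F. Ihringer, The structure of low degree Boolean functions on Grassmann graphs, arXiv:2612.11396.

\bibitem{FLM2026} Y. Filmus, A. Li, and D. Minzer, An FKN theorem for the binary Grassmann scheme, arXiv:2608.11320.

\bibitem{GMat2018} A.~L. Gavrilyuk and I. Matkin, Cameron--Liebler line classes in $\PG(3,5)$, {\it J. Combin. Des.} 26 (2018), arXiv:1803.10442.

\bibitem{GMet2014} A.~L. Gavrilyuk and K. Metsch, A modular equality for Cameron--Liebler line classes, {\it J. Combin. Theory Ser. A} 127 (2014), 224--242.

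\bibitem{GMog2014} A.~L. Gavrilyuk and I.~Yu. Mogilnykh, Cameron--Liebler line classes in $\PG(n,4)$, {\it Des. Codes Cryptogr.} 73 (2014), arXiv:1205.2351.

\bibitem{Ihringer2024} F. Ihringer, The classification of Boolean degree 1 functions in high-dimensional finite vector spaces, {\it Proc. Amer. Math. Soc.} 152 (2024).

\bibitem{Matkin2018} I. Matkin, Cameron--Liebler line classes in $\PG(n,5)$, {\it Trudy Inst. Mat. Mekh. UrO RAN} 24 (2018).

\bibitem{Metsch2010} K. Metsch, The non-existence of Cameron--Liebler line classes with parameter $2<x\leq q$, {\it Bull. Lond. Math. Soc.} 42 (2010), 991--996.

\bibitem{Quad2026} A quadratic lower bound for the parameters of Cameron--Liebler line classes, preprint, arXiv:2612.50390.

\end{thebibliography}

\end{document}
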